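\documentclass[aps,prd,onecolumn,nofootinbib,showkeys,10pt]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Stable de Sitter expansion in Nonlocal Teleparallel Gravity\\ with an arbitrary distortion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine for which matter contents nonlocal teleparallel gravity, with Lagrangian $T[f(\Box^{-1}T)-1]$, admits a stable de Sitter phase. The distortion function $f$ is arbitrary, the background is spatially flat with a positive effective Newton constant, and the matter is any finite mixture of noninteracting fluids with $-1\le w\le1$. The analysis is nonlinear and assumes no rate of convergence. We prove that a stable de Sitter phase exists for some $f$ if and only if the fluid with the smallest $w$ is a cosmological constant or dust. In all other cases, vacuum included, the asymptotically de Sitter solutions have measure zero for every $f$. With a cosmological constant, a monotone $f$ gives a stable phase exactly when it is bounded at $-\infty$. With dust every monotone $f$ fails, but we find an explicit oscillating function for which an open set of solutions tends to de Sitter spacetime without dark energy. This attractor survives Bianchi I perturbations and can be reached from retarded initial conditions after a prescribed expansion history.
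\end{abstract}
\keywords{Teleparallel gravity; nonlocal gravity; de Sitter stability; dynamical systems}
\maketitle

\section{Introduction}

Supernovae \cite{SN}, the cosmic microwave background \cite{Planck} and baryon acoustic oscillations \cite{BAO} all point to an accelerating universe. The acceleration may be due to dark energy or to a change in the law of gravity at large distances \cite{review}. A basic test of a modified theory is whether it produces de Sitter (dS) expansion without dark energy and without tuned initial conditions.

One family of modifications starts from teleparallel gravity, where the torsion scalar $T$ replaces the curvature scalar $R$ \cite{TG}. Another adds a nonlocal term $Rf(\Box^{-1}R)$ to the action \cite{DW}. The latter theory has a local scalar-tensor form \cite{NO}, and its distortion function $f$ can be reconstructed from a given expansion history \cite{DefW}. For exponential $f$, its dS solutions and their linear stability in isotropic and Bianchi I metrics were obtained in Refs.~\cite{NO,EPV}.

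The two ideas were combined in Ref.~\cite{BCFN}, where the term $Tf(\Box^{-1}T)$ was proposed and compared with data. Noether symmetries select linear and exponential $f$ \cite{BCD,CM}. Ref.~\cite{BCD} gave dS and power-law solutions for the exponential model and stated that the linear model has none. Bamba, Momeni and Al Ajmi \cite{BMA} took up the phase space and the stability problem. They worked with linear $f$ and announced stable dS solutions even in vacuum, although their perturbative calculations also found instabilities. More recently, a local stability analysis of a vacuum power-law solution of the exponential model was given in Ref.~\cite{CLM}. These works treat particular functions and particular solutions. To our knowledge, it has not been decided whether any choice of $f$ gives stable dS expansion in the absence of a cosmological constant.

In this paper we settle this question for all twice continuously differentiable $f$. In vacuum the answer is negative, so the announcement of Ref.~\cite{BMA} cannot be rescued by changing $f$. In a mixture of fluids the answer depends only on the smallest equation of state (EoS) parameter $w_1$. For $w_1>-1$ it is negative with a single exception, $w_1=0$, which is the case of a universe of dust and radiation. There we construct an explicit $f$ with a nonlinearly stable dS phase. The mechanism is that of Kapitza's inverted pendulum \cite{Kapitza}, recently considered for cosmological axions in Ref.~\cite{NY}. That proof combines averaging with a Lyapunov function, a method developed for decaying perturbations of Hamiltonian systems in Ref.~\cite{Sultanov}. We also give a sharp criterion on monotone $f$ when a cosmological constant is present.

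Section~\ref{s2} recalls the theory, and Sec.~\ref{s3} builds the dynamical system. Section~\ref{s4} describes the dS solutions and states their classification. The classification is proved in Secs.~\ref{s5} and \ref{s6}, and we conclude in Sec.~\ref{s7}.

\section{Formal framework of the nonlocal theory}\label{s2}

With $\kappa=8\pi G$ and $e$ the determinant of the tetrad, the action is \cite{BCFN}
\begin{equation}
\mathcal S=\frac1{2\kappa}\int d^4x\,e\,T\big[f(\Box^{-1}T)-1\big]+\mathcal S_m .
\end{equation}
Introducing $\phi=\Box^{-1}T$ and a multiplier $\xi$ gives the local form
\begin{equation}\label{action}
\mathcal S=-\frac1{2\kappa}\int d^4x\,e\,\big[FT+\partial_\mu\xi\,\partial^\mu\phi\big]+\mathcal S_m,\qquad F=1+\xi-f(\phi).
\end{equation}
The effective Newton constant is $G/F$. We assume throughout that $F>0$ and $f\in C^2(\mathbb R)$, and we write $f_\phi=df/d\phi$. As in Ref.~\cite{BMA}, the initial values of $\phi$, $\xi$ and their velocities are free. The retarded Green function corresponds to setting all four to zero at an initial time, and we return to that choice in Sec.~\ref{s6c}.

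\section{Cosmological background and field equations}\label{s3}

For the flat tetrad ${\rm diag}(1,a,a,a)$ one has $T=-6H^2$, where $H=\dot a/a$. The matter consists of $n\ge0$ fluids with
\begin{equation}
p_i=w_i\rho_i,\qquad 0<\rho_i\propto a^{-3(1+w_i)},\qquad -1\le w_1<\dots<w_n\le1 .
\end{equation}
Vacuum is $n=0$, and $w_1=-1$ is a cosmological constant $\Lambda=\kappa\rho_1$. With $\rho=\sum\rho_i$ and $p=\sum p_i$, the Friedmann and scalar equations are \cite{BCFN,BMA}
\begin{align}
3H^2F&=\tfrac12\dot\phi\dot\xi+\kappa\rho,\label{fr}\\
\ddot\phi+3H\dot\phi&=-6H^2,\qquad \ddot\xi+3H\dot\xi=6H^2f_\phi .\label{kg}
\end{align}
By Eq.~(\ref{kg}), the time derivative of the right side of Eq.~(\ref{fr}) is $-3H[\dot\phi\dot\xi+H\dot F+\kappa(\rho+p)]$. Therefore
\begin{equation}\label{pr}
(2\dot H+3H^2)F=-\tfrac12\dot\phi\dot\xi-2H\dot F-\kappa p .
\end{equation}
Refs.~\cite{BCFN,BMA} print the term $2H\dot F$ with the opposite sign, which is incompatible with Eqs.~(\ref{fr}) and (\ref{kg}). The sum of Eqs.~(\ref{fr}) and (\ref{pr}) can be written as
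\begin{equation}\label{P}
\dot P=\frac{\kappa a^3}{6}\sum_i\gamma_i\rho_i,\qquad P\equiv a^3HF,\qquad \gamma_i\equiv3(1-w_i).
\end{equation}

The phase space is the open set of points $(\phi,\xi,\dot\phi,\dot\xi,\rho_1,\dots,\rho_n)\in\mathbb R^{4+n}$ at which $F$, the $\rho_i$ and the right side of Eq.~(\ref{fr}) are positive. Taking the positive root for $H$ defines a $C^1$ flow on this set. We call a set \emph{null} if its Lebesgue measure is zero.

\subsection{Building the dynamical system}

Wherever $\dot\phi<0$ we use $s=-\phi$ as time and denote $d/ds$ by a prime. The distortion function then becomes a given function of time, $g(s)=f(-s)$, common to all solutions. We introduce the positive variables
\begin{equation}
v=-\dot\phi,\qquad u=\frac vH,\qquad q=\frac Fu=\frac{P}{a^3v},\qquad r_i=\frac{\kappa\rho_i}{v^2q}=\frac{\kappa\rho_ia^3}{vP},
\end{equation}
and the abbreviations
\begin{equation}
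\epsilon=u-2,\qquad r=\sum_ir_i,\qquad \Gamma=\frac16\sum_i\gamma_ir_i,\qquad \mu=\sum_i(1+w_i)r_i=2r-2\Gamma .
\end{equation}
We have $(\ln a)'=1/u$. Equation~(\ref{P}) gives $(\ln P)'=\Gamma$, and Eq.~(\ref{fr}) gives $\xi'=q(2r-6/u)$. Combining these with $\dot v=6H^2-3Hv$ and $(uq)'=\xi'-g'$, we find
\begin{align}
(\ln v)'&=\frac6{u^2}-\frac3u=-\frac{3\epsilon}{u^2},\label{ev}\\
(\ln q)'&=\Gamma-\frac6{u^2},\label{eq}\\
(\ln r_i)'&=\frac{\gamma_i}u-\frac6{u^2}-\Gamma,\label{er}\\
\epsilon'&=2r-\Gamma u-\frac{g'}q=\mu-\Gamma\epsilon-\frac{g'}q .\label{ee}
\end{align}
This system is equivalent to the field equations for $\dot\phi<0$. On each section $s={\rm const}$ we use the coordinates $(u,\ln q,\ln v,\ln r_i)$. In these coordinates the divergence of the vector field is $-2\Gamma$.

\subsection{Comparison of two solutions}

Consider two solutions at equal $s$, the second marked by a tilde, and put
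\begin{equation}
X=\ln\frac{\tilde q}q,\qquad R_i=\ln\frac{\tilde r_i}{r_i},\qquad W=\tilde\epsilon-e^{-X}\epsilon,\qquad D=\frac6{u^2}-\frac6{\tilde u^2}.
\end{equation}
The terms containing $g'$ cancel in $W'$, and we obtain the exact relations
\begin{align}
X'&=\tilde\Gamma-\Gamma+D,\label{dX}\\
R_i'&=\gamma_i\Big(\frac1{\tilde u}-\frac1u\Big)+D-(\tilde\Gamma-\Gamma),\label{dR}\\
W'&=\tilde\mu-e^{-X}\mu-\tilde\Gamma W+e^{-X}\epsilon D .\label{dW}
\end{align}
The distortion function does not appear in them. This is what allows us to treat all $f$ at once.

\section{de Sitter solutions}\label{s4}

We call a solution \emph{asymptotically dS} if it stays in the phase space for all future times and $H\to H_\infty$ with $0<H_\infty<\infty$. Nothing is required of $\dot H$ or of the rate of convergence. The initial data of these solutions form a Borel set $\mathcal B$.

We call such a solution \emph{stable} if its data lie in the interior of $\mathcal B$. Neighboring solutions may have different values of $H_\infty$. This is unavoidable, since the equations are invariant under a rescaling of time and of the densities.

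\subsection{Asymptotic behavior}\label{s4a}

Consider a solution in $\mathcal B$. From $\dot v=3H(2H-v)$ we get $v\to2H_\infty$. Hence $s$ is eventually a valid time variable, $s\to\infty$, and
\begin{equation}
\epsilon\to0,\qquad \ell\equiv\ln\frac{v}{2H_\infty}\to0 .
\end{equation}
By Eq.~(\ref{er}), the ratios $r_i/r_1$ with $i\ge2$ decay exponentially in $s$, and $y=1/r_1$ obeys
\begin{equation}\label{ey}
y'=\Big(\frac6{u^2}-\frac{\gamma_1}u\Big)y+\frac{\gamma_1}6+\sigma,\qquad \sigma=\frac16\sum_{i\ge2}\gamma_i\frac{r_i}{r_1}.
\end{equation}
The coefficient of $y$ tends to $3w_1/2$, and for $w_1=0$ it equals $\ell'$. It follows that
\begin{equation}\label{asy}
r_1\to r_*=\frac{-3w_1}{1-w_1}\ \ (w_1<0),\qquad sr_1\to2\ \ (w_1=0),\qquad r_1\to0\ \text{exponentially}\ \ (w_1>0).
\end{equation}
We set $r_*=0$ for $w_1\ge0$. For $w_1=-1$, the variable $q=\Lambda/(v^2r_1)$ has a positive limit and $\mu\to0$. In all other cases Eq.~(\ref{eq}) shows that $q$, and with it $F$, decays exponentially.

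As a first consequence, \emph{$\mathcal B$ is empty for the linear model $f=A\phi+B$ of Ref.~\cite{BMA} with $A\neq0$, whatever the matter content.} Indeed, $\epsilon'=\mu-\Gamma\epsilon+A/q$ would have a nonzero or infinite limit, which contradicts $\epsilon\to0$.

\subsection{Exact solutions}

If $u\equiv2$, then $H=H_0$ is constant by Eq.~(\ref{ev}). Equation~(\ref{ee}) reduces to $g'=q\mu$, that is,
\begin{equation}\label{exact}
f(\phi)={\rm const}-\frac{\kappa}{6H_0^2}\sum_i\rho_{i0}\,e^{3(1+w_i)\phi/2},
\end{equation}
where $\rho_{i0}$ is the density at $\phi=0$. Thus every matter content admits an exact dS solution for some $f$. The solution of Ref.~\cite{BCD} with $f\propto e^{3\phi/2}$ is of this type, and it needs dust in order to satisfy Eq.~(\ref{fr}). In vacuum, Eq.~(\ref{exact}) gives a constant $f$. Then $u$ is conserved, $\dot H/H^2=6/u-3$, and the dS solutions fill the hypersurface $u=2$.

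\subsection{Classification}

Our main result is the following list. Here ``monotone'' means monotone on some half-line $(-\infty,\phi_0]$.

\begin{itemize}
\item[(A)] In vacuum, and for $w_1>0$, the set $\mathcal B$ is null for every $f$.
\item[(B)] For $-1<w_1<0$, the set $\mathcal B$ is null for every $f$.
\item[(C)] For $w_1=0$, the set $\mathcal B$ is null for every monotone $f$.
\item[(D)] For $w_1=-1$, the set $\mathcal B$ is open and nonempty if $\int_{-\infty}^0|f_\phi|\,d\phi<\infty$. It is empty if $f$ is monotone and this integral diverges.
\item[(E)] For $w_1=0$, suppose that as $\phi\to-\infty$
\begin{equation}\label{fosc}
f_\phi=-f_0\,e^{3\phi/2}\Big[5|\phi|^{15/4}\sin\big(|\phi|^{5/4}\big)+14|\phi|^3+O(|\phi|^{9/4})\Big],\qquad f_0>0 .
\end{equation}
Then $\mathcal B$ contains a nonempty open set, on which $H-H_\infty=O(t^{-1/5})$ and $\dot H=O(t^{-1/4})$.
\end{itemize}

In particular, \emph{a stable dS solution exists for some $f$ if and only if matter is present and $w_1\in\{-1,0\}$.} By Eq.~(\ref{exact}), ``null'' cannot be replaced by ``empty'' in (A)--(C).

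\section{Stability of de Sitter solutions}\label{s5}

We begin with a reduction common to (A)--(C). For $\delta>0$ and an integer $s_0$, let $\mathcal B(s_0,\delta)$ be the set of points of the section $s=s_0$ whose solutions belong to $\mathcal B$ and satisfy, from then on,
\begin{equation}\label{tail}
v>0,\qquad|\epsilon|\le\delta,\qquad|\ell|\le\delta,\qquad|r_1-r_*|\le\delta,\qquad\sum_{i\ge2}r_i\le\delta r_1 .
\end{equation}
In vacuum the last two conditions are omitted. For fixed $\delta$, Sec.~\ref{s4a} shows that each solution in $\mathcal B$ crosses $\mathcal B(s_0,\delta)$ for all large $s_0$. The orbits of a $C^1$ flow through a null subset of a hypersurface fill a null set. It is therefore enough to find one $\delta$ such that $\mathcal B(s_0,\delta)$ is null in its section for all large $s_0$. In this section $C$ denotes constants that depend only on the $w_i$.

\subsection{Stability in vacuum and with positive pressure}

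For small $\delta$, Eq.~(\ref{er}) gives $(\ln r_i)'\le-w_1$, so $\int_{s_0}^\infty r\,ds\le C\delta$. In vacuum $r=0$. We first show that two solutions from $\mathcal B(s_0,\delta)$ stay a bounded distance apart. Define
\begin{equation}
\Psi=X-2(\ell-\tilde\ell)+\tilde\ell\,W .
\end{equation}
Equation~(\ref{ev}) gives the identity $6/u^2=\frac32+2\ell'-\frac32\epsilon^2/u^2$. Together with Eq.~(\ref{dX}) it yields
\begin{equation}
\Psi'=-\frac32\Big(\frac{\epsilon^2}{u^2}+\frac{\tilde\epsilon^2}{\tilde u^2}\Big)+\frac{3e^{-X}\epsilon\tilde\epsilon}{\tilde u^2}+\tilde\Gamma-\Gamma+\tilde\ell\,W' .
\end{equation}
When $X\ge1$ we have $|W|\le2\delta$ and $|\Psi-X|\le C\delta$. Equation~(\ref{dW}) then gives $|W'|\le C(r+\tilde r+\epsilon^2+\tilde\epsilon^2)$. Hence, for $X\ge1$ and small $\delta$,
\begin{equation}
\Psi'\le-\Big[\frac38(1-e^{-1})-C\delta\Big](\epsilon^2+\tilde\epsilon^2)+C(r+\tilde r)\le C(r+\tilde r).
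\end{equation}
So $X$ can increase by at most $C\delta$ on any interval where $X\ge1$. Exchanging the two solutions, we conclude that
\begin{equation}\label{Xb}
|X(s)|\le\max\{1,|X(s_0)|\}+C\delta\qquad(s\ge s_0).
\end{equation}
Along each solution, $\ln v$ and $\ln P$ change by at most $C\delta$. Since $q=P/(a^3v)$, Eq.~(\ref{Xb}) bounds the difference between the numbers of e-folds of the two solutions after $s_0$. Since $r_i\propto a^{-3w_i}/(vP)$, it also bounds $|R_i(s)-R_i(s_0)|$.

Suppose now that $\mathcal B(s_0,\delta)$ has positive measure. By Egorov's theorem it has a bounded subset $K$ of positive measure on which $\epsilon(s)\to0$ uniformly as $s\to\infty$ through the integers. The image $K_s$ of $K$ at time $s$ lies in a box whose sides along $\ln q$, $\ln v$ and $\ln r_i$ are bounded, and whose side along $u$ tends to zero. Thus ${\rm vol}\,K_s\to0$. But the Jacobian of the flow is $\exp(-2\int\Gamma\,ds)\ge e^{-C\delta}$, so ${\rm vol}\,K_s\ge e^{-C\delta}\,{\rm vol}\,K$. This contradiction proves (A).

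\subsection{Stability with negative pressure}

Let $-1<w_1<0$. Then $\mu_*=(1+w_1)r_*$ and $\Gamma_*=\gamma_1r_*/6$ are positive. For two solutions from $\mathcal B(s_0,\delta)$, put $\Delta=(W,X,R_1,\dots,R_n)$ and note that $\tilde u-u=W+(e^{-X}-1)\epsilon$. While $|\Delta|\le\eta$, Eqs.~(\ref{dX})--(\ref{dW}) read
\begin{equation}
\Delta'=M\Delta+O\big((\delta+\eta)|\Delta|\big),
\end{equation}
where $M$ is the constant matrix of the system
\begin{equation}
W'=\mu_*(X+R_1)-\Gamma_*W,\qquad X'=\tfrac32W+\Gamma_*R_1,\qquad R_i'=\tfrac14(6-\gamma_i)W-\Gamma_*R_1 .
\end{equation}
The pair $(W,X+R_1)$ obeys a closed system with characteristic equation
\begin{equation}
\lambda^2+\Gamma_*\lambda-\tfrac14(12-\gamma_1)\mu_*=0 .
\end{equation}
The remaining eigenvalues of $M$ are $-\Gamma_*$ and $n-1$ zeros. Hence exactly one eigenvalue $\lambda$ is positive, and its eigenvector $\mathbf b$ has a nonzero $W$ component.

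We now use the standard invariant cone argument. Split $\Delta=\zeta\mathbf b+\Delta_\perp$ along the invariant subspaces of $M$. Choose an inner product in which the splitting is orthogonal, $|\mathbf b|=1$, and $\langle M\Delta_\perp,\Delta_\perp\rangle\le\frac\lambda4|\Delta_\perp|^2$. Fix $\vartheta\in(0,1)$ so small that $|W|\ge c_0|\Delta|$, with $c_0>0$, in the cone $|\Delta_\perp|\le\vartheta|\zeta|$. Then fix $\eta$ so that the error term is at most $\vartheta\lambda|\Delta|/8$ for all $\delta\le\eta$.

In the cone $|\zeta|'\ge\frac34\lambda|\zeta|$, and on its boundary $|\Delta_\perp|'\le\frac12\lambda|\Delta_\perp|$. A small nonzero $\Delta$ in the cone therefore stays in it and grows until $|\Delta|=\eta$. At that moment $|W|\ge c_0\eta$. On the other hand, $|W|=|\tilde\epsilon-e^{-X}\epsilon|\le C\delta$. These bounds are incompatible when $\delta$ is small enough.

If two points of $\mathcal B(s_0,\delta)$ differed in $(u,\ln q,\ln r_i)$ by a small nonzero multiple $h\mathbf b$, then $\Delta(s_0)=h\mathbf b+O(\delta|h|)$ would lie in the cone, which we have just excluded. Every line parallel to $\mathbf b$ thus meets $\mathcal B(s_0,\delta)$ in a discrete set. Fubini's theorem proves (B).

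\subsection{Stability with dust and a monotone distortion function}

Let $w_1=0$. If $g'\le0$ for large $s$, Eqs.~(\ref{ee}) and (\ref{asy}) give $\epsilon'\ge(2+o(1))/s$ on $\mathcal B$. This contradicts $\epsilon\to0$, so $\mathcal B$ is empty.

It remains to treat $g'\ge0$ on $[s_0,\infty)$. Suppose that two points of $\mathcal B(s_0,\delta)$ differ only in $u$, with $d=\tilde u-u>0$. Work on the maximal interval $[s_0,s_1)$ on which $d>0$, and let $J(s)$ be the integral of $d$ from $s_0$ to $s$. For small $\delta$, Eqs.~(\ref{ev}) and (\ref{dR}) give
\begin{equation}\label{mono}
(\ell-\tilde\ell)'\ge\frac d2,\qquad 0\le R_i-R_1\le J .
\end{equation}
The second bound implies $\tilde\sigma-\sigma\le J\tilde\sigma$. From Eq.~(\ref{ey}),
\begin{equation}
\big[e^{-\tilde\ell}(y-\tilde y)\big]'=e^{-\tilde\ell}\big[(\ell-\tilde\ell)'y-(\tilde\sigma-\sigma)\big].
\end{equation}
Here $y\ge1$, $J$ is increasing, and $\int_{s_0}^\infty\tilde\sigma\,ds\le C\delta$. Integration gives
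\begin{equation}
e^{-\tilde\ell}(y-\tilde y)\ge\big(\tfrac12e^{-\delta}-C\delta\big)J\ge0 .
\end{equation}
Hence $R_i\ge R_1\ge0$ and $\tilde\Gamma\ge\Gamma$, and Eq.~(\ref{dX}) gives $X\ge0$. Since $\gamma_i\le3$, Eq.~(\ref{ee}) now yields
\begin{equation}
d'+\Gamma d=\frac{g'}q\big(1-e^{-X}\big)+\sum_i(\tilde r_i-r_i)\Big(2-\frac{\gamma_i\tilde u}6\Big)\ge0 .
\end{equation}
Thus $Pd$ is nondecreasing, and $s_1=\infty$. By Eq.~(\ref{asy}), $P\propto y/v$ grows linearly in $s$, so $J\to\infty$. Then Eq.~(\ref{mono}) gives $\ell-\tilde\ell\to\infty$, which contradicts Eq.~(\ref{tail}). Each line in the $u$ direction therefore contains at most one point of $\mathcal B(s_0,\delta)$. This proves (C).

\subsection{Stability with a cosmological constant}

Let $w_1=-1$, so that $r_*=3/2$ and $r_1$ does not contribute to $\mu$. Assume that $g'$ is integrable at $+\infty$, and consider data at some $s_0$ with
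\begin{equation}\label{open}
|\epsilon|<\delta,\qquad\Big|r_1-\frac32\Big|<\frac14,\qquad\sum_{i\ge2}r_i<\delta,\qquad\int_{s_0}^\infty|g'|\,ds<\delta\,q(s_0).
\end{equation}
Follow the solution as long as $|\epsilon|\le1$, $1\le r_1\le2$ and $q\ge q(s_0)/2$. On this interval $\Gamma\ge1$, and $\sum_{i\ge2}r_i\le C\delta e^{-(s-s_0)/C}$ by Eq.~(\ref{er}). The source $\mu-g'/q$ in Eq.~(\ref{ee}) thus has $L^1$ norm at most $C\delta$, and
\begin{equation}
\sup|\epsilon|+\int|\epsilon|\,ds\le C\delta .
\end{equation}
Consequently $\ln v$ changes by at most $C\delta$. The equation $(\ln r_1)'=\frac32-r_1+O(\delta)$ preserves $|r_1-\frac32|\le\frac14$. Therefore $q=\Lambda/(v^2r_1)\ge\frac57e^{-C\delta}q(s_0)$.

For small $\delta$ all three assumed bounds are strictly improved, so they hold for all $s\ge s_0$. Then $\epsilon\to0$, $\ln v$ converges, and the solution belongs to $\mathcal B$. The conditions (\ref{open}) define a nonempty open set, and by Sec.~\ref{s4a} every solution in $\mathcal B$ eventually enters it. Hence $\mathcal B$ is open and nonempty.

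Conversely, let $g$ be monotone and take a solution in $\mathcal B$. For large $s_0$ write $\epsilon=\epsilon_1+\epsilon_2$, where
\begin{equation}
\epsilon_1'=\mu-\Gamma\epsilon_1,\qquad\epsilon_2'=-g'/q-\Gamma\epsilon_2,\qquad\epsilon_2(s_0)=0 .
\end{equation}
The first part decays exponentially and the second has a fixed sign. The convergence of $\ln v$ in Eq.~(\ref{ev}) then forces $\int|\epsilon|\,ds<\infty$. By Eq.~(\ref{ee}), $\int(g'/q)\,ds$ converges. Since $g'$ has a fixed sign and $q$ has a positive limit, $\int|g'|\,ds<\infty$. This proves (D).

The exponential model fitted to observations in Ref.~\cite{BCFN} has $\Lambda>0$ and a positive exponent, so all its asymptotically dS solutions are stable. With a negative exponent there are none.

\section{Stable de Sitter phase without dark energy}\label{s6}

We turn to (E). Let $w_1=0$ and put
\begin{equation}
\tau=s^{-1/2},\qquad\theta=s^{5/4},\qquad c=4\cos\theta,\qquad\alpha(s)=5\int_s^\infty x^{-1/4}\sin(x^{5/4})\,dx .
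\end{equation}
Two integrations by parts give $\alpha=\tau c+O(s^{-7/4})$. We replace $(q,u,r_1)$ by $Z=(X,V,S)$, defined by
\begin{equation}\label{Z}
q=f_0s^4e^{-3s/2}e^{X},\qquad\epsilon=\tau V+e^{-X}\alpha+8\tau^2,\qquad r_1=2\tau^2e^{R},\qquad R=S+\frac X2 .
\end{equation}
From here on $X$ and $R$ refer to a single solution, and we write $z=e^{-X}$. Equation~(\ref{fosc}) becomes
\begin{equation}
\frac{g'}q=z\big[-\alpha'+14\tau^2+O(s^{-7/4})\big].
\end{equation}
We shall find $\eta>0$ and $s_*$, independent of $f_0$, such that the conclusion of (E) holds for all data with
\begin{equation}\label{basin}
s_0>s_*,\qquad|Z(s_0)|<\eta,\qquad r_i(s_0)<s_0^{-2}\ \ (i\ge2),\qquad v(s_0)>0 .
\end{equation}
These conditions define a nonempty open set.

\subsection{Averaged equations}

All remainders below are uniform for $|Z|\le1$ and large $s$. In that range, for $i\ge2$, we have $(\ln r_i)'\le-\frac32w_i+O(\tau)\le-2/s$. The bounds $r_i<s^{-2}$ therefore persist, and
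\begin{equation}
\Gamma=\tau^2e^R+O(s^{-2}),\qquad\mu=2\tau^2e^R+O(s^{-2}).
\end{equation}
We also need the expansions $3/u-6/u^2=\frac34(\epsilon-\epsilon^2)+O(\tau^3)$ and
\begin{equation}
E\equiv\frac32-\frac6{u^2}=\frac32\tau(V+zc)+\tau^2\Big[12-\frac98(V+zc)^2\Big]+O(\tau^3).
\end{equation}
Substitute Eq.~(\ref{Z}) into Eqs.~(\ref{eq})--(\ref{ee}). The term $z\alpha'$ cancels, and we obtain
\begin{align}
X'&=E+\tau^2(e^R-4)+O(s^{-5/4}),\nonumber\\
V'&=\tau(2e^R-14z)+\tau^2\big(\tfrac12-e^R\big)V+zc\,(E-4\tau^2)+O(s^{-5/4}),\label{full}\\
S'&=\tau^2\big[3-\tfrac32e^R-\tfrac3{16}(V+zc)^2\big]+O(s^{-5/4}).\nonumber
\end{align}
This has the form $Z'=\tau G_1(Z,\theta)+\tau^2G_2(Z,\theta)+O(s^{-5/4})$, where the $G_j$ are smooth in $Z$ and trigonometric polynomials in $\theta$. Let $\bar G_j$ be their averages over $\theta$. Choose periodic functions $K_j$ with $\partial_\theta K_j=G_j-\bar G_j$, and set
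\begin{equation}
\hat Z=Z-\frac{\tau K_1(Z,\theta)+\tau^2K_2(Z,\theta)}{\theta'} .
\end{equation}
Because $\theta'=\frac54s^{1/4}$ and $Z'=O(s^{-1/2})$, we have
\begin{equation}
\hat Z-Z=O(s^{-3/4}),\qquad\hat Z'=\tau\bar G_1(\hat Z)+\tau^2\bar G_2(\hat Z)+O(s^{-5/4}).
\end{equation}
The averages of $c$, $c^2$ and $c^3$ are $0$, $8$ and $0$. Omitting the hats on the components of $\hat Z$, we get
\begin{align}
X'&=\tfrac32\tau V+\tau^2\big(8+e^R-9z^2-\tfrac98V^2\big)+O(s^{-5/4}),\nonumber\\
V'&=-\tau\,\partial_XU+\tau^2\big(\tfrac12-e^R-18z^2\big)V+O(s^{-5/4}),\label{avg}\\
S'&=\tau^2\big(3-\tfrac32e^R-\tfrac32z^2-\tfrac3{16}V^2\big)+O(s^{-5/4}),\nonumber
\end{align}
with the effective potential
\begin{equation}
U(X,S)=-4e^{S+X/2}-14e^{-X}+6e^{-2X}.
\end{equation}
The right sides of Eq.~(\ref{avg}) vanish at the origin, apart from the remainders. The first two terms of $U$ are concave in $X$, in line with the instability behind (C). The last term is generated by the oscillation of $f$. It gives $\partial_X^2U(0,0)=-1-14+24=9>0$.

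\subsection{Lyapunov function}

For small $S$, let $U_0(S)$ be the value of $U$ at its local minimum in $X$ near $0$. This function is smooth by the implicit function theorem. With $Y=9X-2S$ we have $\partial_XU=Y+O(|\hat Z|^2)$, and
\begin{equation}
L_0\equiv\tfrac{27}2V^2+18\big[U-U_0(S)\big]+S^2=\tfrac{27}2V^2+Y^2+S^2+O(|\hat Z|^3).
\end{equation}
The terms of order $\tau$ in Eq.~(\ref{avg}) conserve $L_0$ exactly, including their nonlinear part. The linear part of Eq.~(\ref{avg}) is
\begin{equation}
Y'=\tfrac{27}2\tau V+\tau^2(18Y+48S),\qquad V'=-\tau Y-\tfrac{37}2\tau^2V,\qquad S'=\tau^2\big(\tfrac14Y-S\big).
\end{equation}
Along the full system we therefore have
\begin{equation}
L_0'=\tau^2\Big[-\tfrac{999}2V^2+36Y^2+\tfrac{193}2YS-2S^2\Big]+O\big(\tau^2|\hat Z|^3+s^{-5/4}|\hat Z|\big).
\end{equation}
A small correction makes the quadratic form negative definite. For
\begin{equation}
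L=L_0+\tfrac12\tau V(73Y+193S)
\end{equation}
we find
\begin{equation}
L'=-\frac1s\Big[\tfrac{27}4V^2+\tfrac12Y^2+2S^2\Big]+O\big(s^{-1}|\hat Z|^3+s^{-5/4}|\hat Z|\big).
\end{equation}
The bracket is at least half the quadratic part of $L_0$. Hence there are $\eta_0\in(0,\frac12)$ and $C$ such that, for $|\hat Z|\le\eta_0$ and large $s$, $L$ is comparable to $|\hat Z|^2$ and
\begin{equation}
L'\le-\frac{2}{5s}L+Cs^{-5/4}\sqrt L .
\end{equation}
Integrating this inequality gives
\begin{equation}
\sqrt{L(s)}\le\Big(\frac{s_0}s\Big)^{1/5}\Big[\sqrt{L(s_0)}+10Cs_0^{-1/4}\Big].
\end{equation}
If $\eta$ is small and $s_*$ is large, this bound keeps $|\hat Z|$ below $\eta_0/2$. The solution then exists for all $s\ge s_0$, and $Z=O(s^{-1/5})$.

Returning to the variables (\ref{Z}), Eqs.~(\ref{ev}) and (\ref{er}) give
\begin{equation}\label{vR}
(\ln v+R)'=\frac1s-\Gamma=O(s^{-6/5}).
\end{equation}
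So $v$ has a positive limit $2H_\infty$, and $\ln(v/2H_\infty)=O(s^{-1/5})$. In particular $s\sim2H_\infty t$. Since $\epsilon=O(s^{-1/2})$, and $\epsilon'=O(s^{-1/4})$ by Eq.~(\ref{ee}), we conclude that
\begin{equation}
H=\frac vu=H_\infty+O(t^{-1/5}),\qquad\frac{\dot H}{H^2}=u(\ln v)'-\epsilon'=O(t^{-1/4}).
\end{equation}
This proves (E). The curvature tends to that of dS spacetime and the effective EoS parameter tends to $-1$, although no fluid has negative pressure.

\subsection{Anisotropy and retarded initial conditions}\label{s6c}

The attractor persists for a diagonal Bianchi I tetrad with scale factors $ae^{\beta_j}$, where $\sum_j\beta_j=0$. In that case $T=-6H^2(1-\Sigma^2)$ with $\Sigma^2=\sum_j\dot\beta_j^2/(6H^2)$. The $\beta_j$ are cyclic in the action (\ref{action}), so $a^3F\dot\beta_j$ is constant and $\Sigma^2\propto P^{-2}$. In Eqs.~(\ref{fr}) and (\ref{kg}), $H^2$ is replaced by $H^2(1-\Sigma^2)$, while Eq.~(\ref{P}) is unchanged.

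The only effect on the dynamical system is to replace $6/u^2$ by $6(1-\Sigma^2)/u^2$ in Eqs.~(\ref{ev})--(\ref{er}). For small $|Z|$ we have $(\ln\Sigma^2)'=-2\Gamma\le-3/(2s)$, so an initial bound $\Sigma^2<s^{-3/2}$ persists. The new terms then fit into the remainders of Eq.~(\ref{full}), and Eq.~(\ref{vR}) still holds. Thus an open set of Bianchi I solutions becomes isotropic and asymptotically dS.

The attractor is also available in the strictly nonlocal theory. Fix matter with $w_1=0$. Let $H(t)$ be any smooth positive function on $[t_*,t_1]$ that agrees near $t_*$ with the solution of general relativity for this matter. \emph{There is an $f$ for which the solution with $\phi=\xi=\dot\phi=\dot\xi=0$ at $t_*$ has this Hubble rate on $[t_*,t_1]$ and is a stable asymptotically dS solution.}

To see this we use reconstruction, in the spirit of Ref.~\cite{DefW}. The equation $\dot v=6H^2-3Hv$ with $v(t_*)=0$ gives $v>0$ for $t>t_*$, and hence a smooth positive function $u(s)$ on $(0,s(t_1)]$. Extend it smoothly and positively so that $u=2$ for large $s$. Then $a$, $v$ and $P$ follow by quadratures, with $P=a^3H$ at $t_*$. They determine positive $q$ and $r_i$, and Eq.~(\ref{ee}) defines $g'$. Near $t_*$ the solution is that of general relativity, with $F=1$ and $g'=0$, so we may take $g=0$ there and for $s\le0$.

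For large $s$ this solution has $sr_1\to2$, and the other $r_i$ are exponentially small. Choose a large zero $s_0$ of $\alpha$, and choose $f_0$ so that $X(s_0)=0$. Then $V(s_0)=-8s_0^{-1/2}$ and $S(s_0)=\ln[s_0r_1(s_0)/2]$ are small, so the conditions (\ref{basin}) hold. For $s\ge s_0$, replace $g'$ by the function given by Eq.~(\ref{fosc}) with zero remainder. Finally, smooth out the jump of $g'$ on a short interval to the left of $s_0$. This changes $g'$ arbitrarily little in $L^1$, so the open conditions (\ref{basin}) remain true, and the claim follows.

\section{Conclusions}\label{s7}

We have classified the matter contents for which flat cosmologies of nonlocal teleparallel gravity can have a stable dS phase. With $-\Box^{-1}T$ as time, the distortion function drops out of the equations for the difference of two solutions. This shows that asymptotically dS solutions have measure zero for every $f$ in vacuum and whenever $w_1\notin\{-1,0\}$. The linear model with nonzero slope has no such solutions at all. With a cosmological constant, a monotone $f$ admits a stable dS phase exactly when $f(-\infty)$ is finite.

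Dust is the one remaining case. No monotone $f$, and so none of the models selected by Noether symmetries, gives a stable dS phase there. The oscillating function (\ref{fosc}) does. Its attractor is nonlinearly stable within Bianchi I, and it can be joined to a prescribed expansion history with retarded initial conditions.

These results concern homogeneous, spatially flat solutions with $F>0$ and noninteracting fluids. They do not establish observational viability. The function (\ref{fosc}) is specially designed, and Sec.~\ref{s4a} shows that $G/F$ diverges on every asymptotically dS solution without a cosmological constant. Moreover, the kinetic term of the local action is indefinite, so stability against inhomogeneous perturbations is a separate question that we have not addressed.

\begin{thebibliography}{99}
\bibitem{SN} A.~G.~Riess {\it et al.}, Astron.\ J.\ {\bf 116}, 1009 (1998); S.~Perlmutter {\it et al.}, Astrophys.\ J.\ {\bf 517}, 565 (1999).
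\bibitem{Planck} P.~A.~R.~Ade {\it et al.} [Planck Collaboration], Astron.\ Astrophys.\ {\bf 594}, A13 (2016).
\bibitem{BAO} D.~J.~Eisenstein {\it et al.}, Astrophys.\ J.\ {\bf 633}, 560 (2005).
\bibitem{review} S.~Nojiri and S.~D.~Odintsov, Phys.\ Rept.\ {\bf 505}, 59 (2011) [arXiv:1011.0544].
\bibitem{TG} Y.~F.~Cai, S.~Capozziello, M.~De Laurentis and E.~N.~Saridakis, Rept.\ Prog.\ Phys.\ {\bf 79}, 106901 (2016) [arXiv:1511.07586]; S.~Bahamonde {\it et al.}, Rept.\ Prog.\ Phys.\ {\bf 86}, 026901 (2023) [arXiv:2106.13793].
\bibitem{DW} S.~Deser and R.~P.~Woodard, Phys.\ Rev.\ Lett.\ {\bf 99}, 111301 (2007) [arXiv:0706.2151].
\bibitem{NO} S.~Nojiri and S.~D.~Odintsov, Phys.\ Lett.\ B {\bf 659}, 821 (2008) [arXiv:0708.0924].
\bibitem{DefW} C.~Deffayet and R.~P.~Woodard, JCAP {\bf 0908}, 023 (2009) [arXiv:0904.0961].
\bibitem{EPV} E.~Elizalde, E.~O.~Pozdeeva and S.~Yu.~Vernov, Phys.\ Rev.\ D {\bf 85}, 044002 (2012) [arXiv:1110.5806]; arXiv:1202.0178.
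\bibitem{BCFN} S.~Bahamonde, S.~Capozziello, M.~Faizal and R.~C.~Nunes, Eur.\ Phys.\ J.\ C {\bf 77}, 628 (2017) [arXiv:1709.02692].
\bibitem{BCD} S.~Bahamonde, S.~Capozziello and K.~F.~Dialektopoulos, Eur.\ Phys.\ J.\ C {\bf 77}, 722 (2017) [arXiv:1708.06310].
\bibitem{CM} P.~Channuie and D.~Momeni, Nucl.\ Phys.\ B {\bf 935}, 256 (2018) [arXiv:1712.07927].
\bibitem{BMA} K.~Bamba, D.~Momeni and M.~Al Ajmi, ``Phase space description of nonlocal teleparallel gravity,'' Eur.\ Phys.\ J.\ C {\bf 78} (2018), doi:10.1140/epjc/s10052-018-6240-z [arXiv:1711.10475].
\bibitem{CLM} S.~Capozziello, G.~Lambiase and G.~Meluccio, arXiv:2603.20771, Appendix B.
\bibitem{Kapitza} P.~L.~Kapitza, Zh.\ Eksp.\ Teor.\ Fiz.\ {\bf 21}, 588 (1951).
\bibitem{NY} T.~Numasawa and M.~Yamazaki, ``Inverted Pendulum in the Sky: Floquet Stabilization of Cosmological Axions,'' arXiv:2611.34439.
\bibitem{Sultanov} O.~A.~Sultanov, ``Stability and bifurcation phenomena in asymptotically Hamiltonian systems,'' arXiv:2006.12957; ``Bifurcations in asymptotically autonomous Hamiltonian systems under oscillatory perturbations,'' arXiv:2010.05078.
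\end{thebibliography}
\end{document}
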